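# A short solution of the basic sequence problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kalton's theorem that there is a quasi-Banach space with no basic sequence. Tsirelson's norm and an explicit renorming of $\ell_2$ replace the Gowers–Maurey space.

## 1. Introduction

Basic sequences can be found in every infinite-dimensional Banach space, but the usual argument needs the Hahn–Banach theorem. Whether local convexity is really necessary was unknown for many years. By work of Kalton [6] and of Kalton and Shapiro [11], the question for quasi-Banach spaces amounts to asking whether an infinite-dimensional one can be *minimal*, that is, can admit no strictly weaker Hausdorff vector topology. Kalton [9] settled it with the following example.

**Theorem 1.1** (Kalton). *There exist a quasi-Banach space $Y$ and a one-dimensional subspace $L\subset Y$ such that:*

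1. *every closed infinite-dimensional subspace of $Y$ contains $L$;*
2. *the quotient $Y/L$ is isomorphic to $\ell_1$.*

*Consequently $Y$ has no basic sequence and is minimal.*

The proof in [9], which is the only earlier one we know, uses an unconditional Gowers–Maurey space close to that of [3]. It imports the main estimates of [4], adapts several of them, and transfers them to $\ell_1$ through the Lozanovskii factorization and a stability result of Odell and Schlumprecht [14].

Our proof needs none of these tools. It rests on three changes.

* The coding is taken out of the implicit definition of the norm. The only implicit norm left is Tsirelson's, and the estimate we need for it follows from one application of its defining equation.
* We pass to $\ell_1$ by comparing the values of two entropy functions. This requires no duality and no stability of the optimizing vectors.
* We do not ask a single norm to work at all scales. We build one bounded quasilinear map for each scale and add these maps.

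Besides standard facts about quasi-normed spaces [10], we quote only the criterion of [6] and [11], and only for the word "minimal".

Many of the ingredients are known. From [9] we retain the reduction in Section 2, the use of entropy, and the idea of coding only the positive parts of vectors. The entropy function comes from [2], [8] and [14]. Theorem 4.1 is a version of the theorem of Odell and Schlumprecht [14] on almost disjoint asymptotic sets in $\ell_1$ (see also [12]), and we prove it in full. The proof in [14] uses Schlumprecht's space [17], although its authors mention an earlier argument for distortion based on a convexified Tsirelson space. Lemma 4.2 is the usual estimate behind the distortion of Tsirelson's space (see [15]). Lemma 4.4 is an iteration in the manner of James [5], parallel to Lemma 5.2 of [9]. The coding in Section 5 is that of Maurey and Rosenthal [13], used for a renorming as in Section 1 of [4]. Our contribution is the direct proof of Theorem 4.1 and the passage from it to Theorem 1.1.

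## 2. Outline of the construction

Scalars are real and **logarithms are to base 2**. Let $c_{00}$ be the space of finitely supported sequences, with unit vectors $e_j$ and positive cone $c_{00}^+$, and put
$$P=\{u\in c_{00}^+:\|u\|_1=1\}.$$
Operations such as $x^\pm$, $|x|$, $\sqrt u$ and $u\wedge v$ are taken coordinatewise, and $\langle x,y\rangle=\sum_j x(j)y(j)$. For $E\subset\mathbb N$, the restriction of $x$ to $E$ is written $Ex$. For nonempty sets, $E<F$ means $\max E<\min F$. For nonzero vectors, $x<y$ means $\operatorname{supp}x<\operatorname{supp}y$.

A map $\Phi:c_{00}\to\mathbb R$ is *quasilinear* if $\Phi(tx)=t\Phi(x)$ for all real $t$ and, for some constant $\delta$,
$$|\Phi(x+y)-\Phi(x)-\Phi(y)|\le\delta(\|x\|_1+\|y\|_1)\qquad(x,y\in c_{00}).$$
Then, as in [7] and [16], the expression $|\alpha-\Phi(x)|+\|x\|_1$ is a quasi-norm on the pairs $(\alpha,x)\in\mathbb R\oplus c_{00}$. By the Aoki–Rolewicz theorem it is equivalent to a quasi-norm $\|\cdot\|$ whose $p$th power is subadditive, for some $0<p\le1$. Let $Y$ be the completion and let $L=\mathbb R\oplus\{0\}$.

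The quotient of $\mathbb R\oplus c_{00}$ by $L$ is $c_{00}$ with the $\ell_1$-norm, up to equivalence, and $L$ is complete. Hence $\pi(\alpha,x)=x$ extends to an open surjection $\pi:Y\to\ell_1$ with kernel $L$.

The following reduction is part of Theorem 2.1 of [9]. We include a proof.

**Theorem 2.1.** *Suppose that $\Phi$ is quasilinear and is unbounded on the $\ell_1$-unit ball of every infinite-dimensional subspace of $c_{00}$. Then $Y$ and $L$ have all the properties in Theorem 1.1.*

*Proof.* We have just seen (2). Suppose that a closed infinite-dimensional subspace $Y_0$ does not contain $L$. Then $\pi$ is injective on $Y_0$, and $\pi(Y_0)$ is closed because $Y_0+L$ is. By the open mapping theorem, $\|y\|\le K\|\pi y\|_1$ on $Y_0$ for some $K$.

We choose $y_i\in Y_0$ and $x_1<x_2<\cdots$ in $c_{00}$ inductively. Take $y_i$ so that $\|\pi y_i\|_1=1$ and $\pi y_i$ vanishes up to the end of the support of $x_{i-1}$. Let $x_i$ be a truncation of $\pi y_i$, long enough that $\|x_i\|_1\ge\frac12$ and $\pi y_i-x_i=\pi r_i$ for some $r_i\in Y$ with $\|r_i\|^p\le2^{-i}$. Then $y_i-r_i=(\alpha_i,x_i)$ for some $\alpha_i$.

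Let $V$ be the infinite-dimensional space of finite sums $x=\sum t_ix_i$ with $\sum t_i\alpha_i=0$. For $x\in V$,
$$\|(0,x)\|^p\le\Big\|\sum t_iy_i\Big\|^p+\sum2^{-i}|t_i|^p\le(K^p+1)\Big(\sum|t_i|\Big)^p\le(K^p+1)(2\|x\|_1)^p.$$
So $\Phi$ is bounded on the unit ball of $V$. This contradiction proves (1).

The odd and the even terms of a basic sequence would span two closed infinite-dimensional subspaces with zero intersection, which (1) forbids. Finally, a quasi-Banach space with a strictly weaker Hausdorff vector topology contains a basic sequence ([6] and [11, Theorem 3.2]). Thus $Y$ is minimal. ∎

It remains to find $\Phi$. Section 3 associates an almost additive function on $c_{00}^+$ with each lattice norm. In Section 4 these functions are used to find almost orthogonal subsets of $P$ that no block sequence can avoid. In Section 5 we use those sets to distinguish $y^+$ from $y^-$ for suitable vectors $y$ in any given subspace.

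## 3. The entropy of a lattice norm

By a *lattice norm* we mean a norm $N$ on $c_{00}$ such that $N(e_j)=1$ for all $j$ and $N(x)\le N(y)$ whenever $|x|\le|y|$. Thus $\|\cdot\|_\infty\le N\le\|\cdot\|_1$. The *entropy* of $N$ is the function
$$H_N(u)=\max\{\langle u,\log z\rangle: z\in c_{00}^+,\ N(z)\le1\}\qquad(u\in c_{00}^+).$$
Here the sum $\langle u,\log z\rangle$ runs over $\operatorname{supp}u$ and may equal $-\infty$. By compactness the maximum is attained at some $z$ with $\operatorname{supp}z=\operatorname{supp}u$. We call such a $z$ *optimal* for $H_N(u)$.

The function $H_N$ is positively homogeneous. Normalizing $z$ gives
$$\langle u,\log z\rangle\le H_N(u)+\|u\|_1\log N(z)\qquad(0\ne z\in c_{00}^+).\tag{3.1}$$

**Lemma 3.1.** *Let $M,N$ be lattice norms and put $\Psi=H_M-H_N$.*

(a) *If $0\ne u\in c_{00}^+$, then $|\Psi(u)|\le\|u\|_1\log|\operatorname{supp}u|$.*

(b) *If $M\le N\le rM$ on the vectors supported in $\operatorname{supp}u$, then $0\le\Psi(u)\le\|u\|_1\log r$.*

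(c) *If $u=u_1+\dots+u_n$ with $u_i\in c_{00}^+$, then $\big|\Psi(u)-\sum_i\Psi(u_i)\big|\le\|u\|_1\log n$.*

*Proof.* (a) Both entropies are at most $0$. Both are at least $-\|u\|_1\log|\operatorname{supp}u|$, as we see by taking $z$ to be the uniform probability vector on $\operatorname{supp}u$.

(b) This follows by comparing the unit balls.

(c) It is enough to show, for any lattice norm $N$, that
$$0\le\sum_iH_N(u_i)-H_N(u)\le\|u\|_1\log n.$$
The first inequality holds because $H_N$ is a maximum of additive functions. For the second, let $z_i$ be optimal for $H_N(u_i)$ and let $z=\frac1n\sum z_i$. Then $N(z)\le1$ and $z\ge z_i/n$, so
$$H_N(u)\ge\sum_i\langle u_i,\log(z_i/n)\rangle=\sum_iH_N(u_i)-\|u\|_1\log n.\qquad∎$$

## 4. The Tsirelson space

Call $A\subset P$ *asymptotic* if it meets the convex hull of every infinite sequence $v_1<v_2<\cdots$ in $P$. By passing to a tail of the sequence, we can then find a point of $A$ in this convex hull whose support starts as late as we wish.

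**Theorem 4.1.** *For each $\epsilon>0$ there are asymptotic sets $A_1,A_2,\ldots\subset P$ such that $\langle\sqrt u,\sqrt v\rangle\le\epsilon$ whenever $u\in A_j$, $v\in A_k$ and $j\ne k$.*

Fix an integer $C\ge16/\epsilon^2$ and put $q=2^C$. For a lattice norm $N$, let $N_m(z)$ be the maximum of $\sum_iN(E_iz)$ over all families of at most $m$ intervals $E_1<E_2<\cdots$. These are lattice norms, and $N=N_1\le N_2\le\cdots$.

Tsirelson's norm with parameter $1/q$ ([18], in the form of [1]) is the lattice norm $T$ satisfying
$$T(z)=\max\Big\{\|z\|_\infty,\ \frac1q\max_{m\ge1}T_m\big([m,\infty)z\big)\Big\}.\tag{4.1}$$
To obtain it, start with $\|\cdot\|_\infty$ and substitute repeatedly into the right side. This gives an increasing sequence of lattice norms, whose limit satisfies (4.1).

Write $H$ for the entropy of $T$ and $H_m$ for that of $T_m$, and put
$$D_m=H-H_m.$$
Then $0=D_1\le D_2\le\cdots$. By (4.1) we have $T_m\le qT$ on vectors supported in $[m,\infty)$, so Lemma 3.1(b) gives
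$$D_m(u)\le C\|u\|_1\qquad\text{if }\operatorname{supp}u\subset[m,\infty).\tag{4.2}$$
The sets $A_j$ will be distinguished by the value of $m$ at which $D_m(u)$ jumps from nearly $0$ to nearly $C$.

**Lemma 4.2.** *Let $z_1<\dots<z_n$ satisfy $T(z_i)\le1$. Put $z=\sum z_i$ and $b_i=\max\operatorname{supp}z_i$. Then for every $m$:*

(a) *$T_m(z)\le m+n$;*

(b) *$T_m(z)\le m+n/q$, provided that $T_{b_{i-1}}(z_i)\le1$ for $2\le i\le n$.*

*Proof.* For an interval $E$, let $\nu(E)$ be the number of the points $b_i$ lying in $E$. Then $E$ meets at most $1+\nu(E)$ of the supports, so $T(Ez)\le1+\nu(E)$. Summing over at most $m$ disjoint intervals gives (a).

In the same way, (b) will follow from the inequality $T(Ez)\le1+\nu(E)/q$, which we check using (4.1). Certainly $\|Ez\|_\infty\le1$. Given $l$, put $I=E\cap[l,\infty)$. We may assume $Iz\ne0$; let $i$ be the first index with $Iz_i\ne0$. By (4.1),
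$$q^{-1}T_l(Iz_i)\le T(z_i)\le1.$$
Also $l\le b_i$. Hence $T_l(Iz_j)\le T_{b_{j-1}}(z_j)\le1$ for each $j>i$, and at most $\nu(E)$ of these terms are nonzero. Therefore $q^{-1}T_l(Iz)\le1+\nu(E)/q$, as required. ∎

**Lemma 4.3.** *For $u_1<\dots<u_n$ in $P$, put*
$$u=\frac1n\sum_iu_i,\qquad h=\frac1n\sum_iH(u_i)-\log n.$$
*Then $h-1\le H_n(u)\le h$. If $\operatorname{supp}u\subset[n,\infty)$, then also $H(u)\le h+C$.*

*Proof.* Let $z_i$ be optimal for $H(u_i)$ and put $z=\sum z_i$. Lemma 4.2(a) gives $T_n(z)\le2n$. By (3.1),
$$H_n(u)\ge\langle u,\log z\rangle-\log(2n)=h-1.$$

Now let $z$ be optimal for $H_n(u)$. Let $E_i$ be the smallest interval containing $\operatorname{supp}u_i$, and put $t_i=T(E_iz)$. Then $\sum t_i\le1$. By (3.1) and the concavity of the logarithm,
$$H_n(u)=\frac1n\sum_i\langle u_i,\log E_iz\rangle\le\frac1n\sum_i\big(H(u_i)+\log t_i\big)\le h.$$
The last assertion follows from this and (4.2). ∎

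**Lemma 4.4.** *For every $m$, the set $\{u\in P:D_m(u)\le2\}$ is asymptotic.*

*Proof.* Suppose that $D_m>2$ on the convex hull $W$ of a sequence $v_1<v_2<\cdots$ in $P$. If $u$ is the average of $u_1<\dots<u_m$ in $W$, then Lemma 4.3 gives
$$H(u)=H_m(u)+D_m(u)\ge\frac1m\sum_iH(u_i)-\log m+1.$$
Apply this $k$ times, grouping the terms $m$ at a time. We find that the average $u$ of any $u_1<\dots<u_n$ in $W$, where $n=m^k$, satisfies
$$H(u)\ge\frac1n\sum_iH(u_i)-\log n+k.$$
For $k=C+1$ and vectors supported in $[n,\infty)$, this contradicts the last assertion of Lemma 4.3. ∎

*Proof of Theorem 4.1.* For $j\ge1$ define
$$A_j=\{u\in P:\ \operatorname{supp}u\subset[q^j,\infty),\quad D_{q^{j-1}}(u)\le3,\quad D_{q^j}(u)\ge C-3\}.$$

We first show that $A_j$ is asymptotic. Put $n=q^j$ and $m=n/q$, and let $W$ be the convex hull of a sequence $v_1<v_2<\cdots$ in $P$. By Lemma 4.4 we can choose, one after another, $u_1<\dots<u_n$ in $W$, supported in $[n,\infty)$, such that
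$$D_{b_{i-1}}(u_i)\le2,\qquad\text{where }b_0=1\text{ and }b_i=\max\operatorname{supp}u_i.$$
Define $u\in W$ and $h$ as in Lemma 4.3.

Let $z_i$ be optimal for $H_{b_{i-1}}(u_i)$, so that $\langle u_i,\log z_i\rangle\ge H(u_i)-2$. Lemma 4.2(b) gives $T_m(\sum z_i)\le2n/q$. By (3.1),
$$H_m(u)\ge\frac1n\sum_iH(u_i)-2-\log(2n/q)=h+C-3.$$
Together with Lemma 4.3, this yields
$$h+C-3\le H_m(u)\le H(u)\le h+C,\qquad H_n(u)\le h.$$
Hence $D_m(u)\le3$ and $D_n(u)\ge C-3$. That is, $u\in A_j$.

Now let $u\in A_j$ and $v\in A_k$ with $j<k$. Put $w=u\wedge v$ and $D=D_{q^j}$. Then $D(v)\le D_{q^{k-1}}(v)\le3$. Since $D\ge0$, Lemma 3.1(c) gives
$$D(w)\le D(w)+D(v-w)\le D(v)+1\le4.$$
By the same lemma and (4.2),
$$C-3\le D(u)\le D(w)+D(u-w)+1\le5+C(1-\|w\|_1).$$
Thus $\|w\|_1\le8/C$. By the Cauchy–Schwarz inequality,
$$\langle\sqrt u,\sqrt v\rangle=\langle\sqrt w,\sqrt{u\vee v}\rangle\le\sqrt{2\|w\|_1}\le4/\sqrt C\le\epsilon.\qquad∎$$

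## 5. The main result

By Theorem 2.1, the next result completes the proof of Theorem 1.1.

**Theorem 5.1.** *There is a quasilinear map $\Phi:c_{00}\to\mathbb R$ which is unbounded on the $\ell_1$-unit ball of every infinite-dimensional subspace of $c_{00}$.*

We first work at a single scale. Let
$$S=\{y\in c_{00}:y^+\in P\text{ and }y^-\in P\}.$$
If $y$ is a convex combination $\sum\lambda_iy_i$ of disjointly supported elements of $S$, then $y^\pm=\sum\lambda_iy_i^\pm$, and so $y\in S$.

**Lemma 5.2.** *For each $n$ there is a lattice norm $N$ for which $\Psi=H_{\ell_2}-H_N$ has the following properties.*

(a) *$0\le\Psi(u)\le\frac12\log n$ for $u\in P$.*

(b) *Every infinite-dimensional subspace $V\subset c_{00}$ contains elements $y_1<\dots<y_n$ of $S$ such that, with $y=\frac1n\sum y_i$,*
$$\Psi(y_i^+)=\Psi(y_i^-)=0\quad(1\le i\le n),\qquad\Psi(y^-)=0,\qquad\Psi(y^+)\ge\tfrac12\log n-1.$$

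*Proof.* Take the sets $A_j$ of Theorem 4.1 with $\epsilon=1/(2n^2)$. Fix an injection $\sigma$ from the finite subsets of $\mathbb N$ into $\mathbb N$. Call a sequence $y_1<\dots<y_n$ in $S$ *special* if
$$\tfrac12|y_i|\in A_{\sigma(F_i)}\quad(1\le i\le n),\qquad\text{where }F_i=\bigcup_{l<i}\operatorname{supp}y_l^+.$$

Every infinite-dimensional $V$ contains a special sequence. Indeed, $V$ contains nonzero vectors with coordinate sum zero and support starting arbitrarily late. It therefore contains a sequence $\xi_1<\xi_2<\cdots$ in $S$. Each convex combination of the vectors $\frac12|\xi_i|\in P$ equals $\frac12|y|$, where $y\in V\cap S$ is the corresponding combination of the $\xi_i$. Since the $A_j$ are asymptotic, we can choose $y_1,\dots,y_n$ in turn.

Let $\mathcal G$ be the set of all vectors $g=\sum_{j=1}^n\sqrt{x_j^+}$, where $(x_j)$ is special. We claim that, for every special sequence $(y_i)$ and every $g\in\mathcal G$,
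$$\Big\langle\sqrt{y_i^\pm},g\Big\rangle\le2\quad(1\le i\le n),\qquad\Big\langle\sum_i\sqrt{y_i^-},g\Big\rangle\le2.\tag{5.1}$$
Let $F_i$ and $F_j'$ be the sets attached to $(y_i)$ and $(x_j)$. Call the pair $(i,j)$ *matched* if $F_i=F_j'$. For an unmatched pair, Theorem 4.1 gives
$$\big\langle\sqrt{|y_i|},\sqrt{|x_j|}\big\rangle\le2\epsilon=n^{-2}.$$
So the unmatched pairs together contribute at most $1$ to either expression in (5.1). Any single pair contributes at most $1$, by the Cauchy–Schwarz inequality.

The sets $F_i$ increase strictly, as do the $F_j'$. Hence each $i$ and each $j$ occurs in at most one matched pair, and the first inequality in (5.1) follows. If $(i,j)$ and $(k,l)$ are matched and $j<l$, then
$$\operatorname{supp}x_j^+\subset F_l'=F_k,$$
and $F_k$ is disjoint from $\operatorname{supp}y_i^-$. Thus only the last matched pair can contribute to the second expression. This proves (5.1).

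Now define
$$N(z)=\max\Big\{\|z\|_2,\ \tfrac12\sup_{g\in\mathcal G}\langle|z|,g\rangle\Big\}.$$
Since $\|g\|_\infty\le1$ and $\|g\|_2=\sqrt n$, this is a lattice norm with $\|z\|_2\le N(z)\le\sqrt n\,\|z\|_2$. So (a) follows from Lemma 3.1(b).

For $u\in P$ and $z\in c_{00}^+$, concavity of the logarithm gives
$$\langle u,\log z\rangle\le\langle u,\log\sqrt u\rangle+\log\langle\sqrt u,z\rangle.\tag{5.2}$$
It follows that $H_{\ell_2}(u)=\langle u,\log\sqrt u\rangle$, and hence that $\Psi(u)=0$ whenever $N(\sqrt u)\le1$.

Let $(y_i)$ be a special sequence in $V$, with average $y$. By (5.1), we have $N(\sqrt u)\le1$ for $u=y_i^+$, for $u=y_i^-$ and for $u=y^-$. So $\Psi$ vanishes at these vectors. For $u=y^+$, on the other hand, $\sqrt n\sqrt u$ belongs to $\mathcal G$. Therefore $\langle\sqrt u,z\rangle\le2/\sqrt n$ whenever $N(z)\le1$. By (5.2),
$$H_N(y^+)\le H_{\ell_2}(y^+)+1-\tfrac12\log n,$$
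which completes the proof of (b). ∎

*Proof of Theorem 5.1.* Let $\Psi_k$ be the function given by Lemma 5.2 for $n=n_k=2^{100^k}$. Define
$$\Phi_k(x)=\Psi_k(x^+)-\Psi_k(x^-),\qquad\Phi(x)=\sum_{k=1}^\infty10^{-k}\Phi_k(x).$$
The series converges for each $x\in c_{00}$ by Lemma 3.1(a). Clearly $\Phi(tx)=t\Phi(x)$ for all real $t$.

Given $x,y\in c_{00}$, consider the vector
$$s=(x+y)^++x^-+y^-=(x+y)^-+x^++y^+.$$
Adding its two expressions shows that $\|s\|_1\le\|x\|_1+\|y\|_1$. Applying Lemma 3.1(c) to each of them gives
$$|\Phi_k(x+y)-\Phi_k(x)-\Phi_k(y)|\le2\|s\|_1\log3\le4(\|x\|_1+\|y\|_1).$$
Hence $\Phi$ is quasilinear.

Let $V$ be an infinite-dimensional subspace of $c_{00}$ and fix $k$. Take $y_1,\dots,y_n$ and $y$ in $V\cap S$ as in Lemma 5.2(b), with $n=n_k$, and put
$$d_l=\Phi_l(y)-\frac1n\sum_i\Phi_l(y_i).$$
We have three estimates:

* $d_k\ge\frac12\,100^k-1$, by Lemma 5.2(b).
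* $|d_l|\le100^l$ for $l<k$, because $|\Phi_l|\le\frac12\,100^l$ on $S$ by Lemma 5.2(a).
* $|d_l|\le2\log n=2\cdot100^k$ for $l>k$, by Lemma 3.1(c) applied to $y^\pm=\sum_i\frac1ny_i^\pm$.

Consequently
$$\Phi(y)-\frac1n\sum_i\Phi(y_i)=\sum_l10^{-l}d_l\ge\Big(\frac12-\frac19-\frac29\Big)10^k-1=\frac{10^k}6-1.$$
The vectors $y,y_1,\dots,y_n$ all lie in $V$ and have $\ell_1$-norm $2$. As $k$ is arbitrary, $\Phi$ is unbounded on the unit ball of $V$. ∎

## 6. Concluding remarks

Sections 3 and 4 contain a proof of the theorem of [14] that $\ell_2$ is arbitrarily distortable. Apply Theorem 4.1 to the squares of the terms of a normalized block sequence in $\ell_2$. The span of the sequence then contains unit vectors $x$ and $x'$ with $x^2\in A_1$ and $(x')^2\in A_2$. The equivalent norm
$$z\mapsto\epsilon\|z\|_2+\sup_{u\in A_1}\langle|z|,\sqrt u\rangle$$
equals $1+\epsilon$ at $x$ and is at most $2\epsilon$ at $x'$.

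Theorem 4.1 is weaker than the result of [14] in one respect. Our sets depend on $\epsilon$, whereas [14] provides a single sequence of sets whose overlaps tend to zero. Adding the maps $\Phi_k$ makes that refinement unnecessary, and this is why Tsirelson's norm is enough.

We do not claim that $Y$ is isomorphic to the space built in [9]. The applications given there, however, depend only on the property in Theorem 5.1. They therefore hold for our space as well: every algebraic complement of $L$ has the Hahn–Banach extension property without being locally convex, and $Y$ is a counterexample to Klee's problem on the decomposition of vector topologies.
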